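# A short proof that one white noise measurement determines a (1+1)-dimensional wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blåsten, Helin, Kujanpää, Oksanen and Railo proved that the response to one white noise boundary input almost surely distinguishes two pipes with different cross-sections. We give a short proof that quotes no inverse-problem result. If the two responses agree, d'Alembert's formula and finite speed of propagation give two linear equations for the common response. Eliminating it puts the noise in a fixed hyperplane, which has probability zero. The proof also gives the optimal finite observation time and needs no assumption at infinity.

## 1. The theorem

All functions and distributions are real. A *profile* is a smooth function $A:\mathbb R\to(0,\infty)$ equal to $1$ on a neighbourhood of $(-\infty,0]$. It is *admissible* if it is also constant for large $x$. Write
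$$\square_A u=u_{tt}-A^{-1}(Au_x)_x .$$

We use the definitions of [1]. Let $f\in\mathcal D'(\mathbb R)$ be supported in $(0,\infty)$. A *wave with input $f$* is a distribution $u\in\mathcal D'(\mathbb R^2)$, with wave front set in $\Sigma=\{|\xi_x|=|\xi_t|\}$, such that
$$\square_Au=0\quad(x>0),\qquad u=0\quad(x>0,\ t<0),\qquad u_x|_{x=0}=f .$$
The wave front condition gives a meaning to the traces. The Neumann-to-Dirichlet map is $\Lambda_Af=u|_{x=0}$, and we write $\Lambda_\nu=\Lambda_{A_\nu}$. Our argument applies to any waves with the given input. For completeness, §5 checks that $\Lambda_A$ is well defined.

Let $\mathbb P$ be the white noise measure on $\mathcal S'(\mathbb R)$. We use only that $\omega\mapsto\langle\omega,\psi\rangle$ is a Gaussian random variable of variance $\|\psi\|_{L^2}^2$ for each $\psi\in C_c^\infty(\mathbb R)$.

**Theorem A** (the main theorem of [1]). *Let $\chi\in C^\infty(\mathbb R)$ be supported in $(0,\infty)$ and equal to $1$ for large $t$. Let $A_1,A_2$ be admissible. Then $A_1\ne A_2$ if and only if there is a measurable $U\subset\mathcal S'(\mathbb R)$ with $\mathbb P(U)=1$ such that $\Lambda_1(\chi\omega)\neq\Lambda_2(\chi\omega)$ for every $\omega\in U$.*

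We prove the following stronger statement.

**Theorem B.** *Let $\chi\in C^\infty(\mathbb R)$, $\chi\not\equiv0$, be supported in $(0,\infty)$, and put $t_0=\min\operatorname{supp}\chi$. Let $A_1,A_2$ be profiles that differ somewhere in $[0,L]$. Then there is $\psi\in C_c^\infty(\mathbb R)$, $\psi\not\equiv0$, such that for every $\omega\in\mathcal S'(\mathbb R)$,*
$$\Lambda_1(\chi\omega)=\Lambda_2(\chi\omega)\ \text{ on }(-\infty,t_0+2L)\quad\Longrightarrow\quad\langle\omega,\psi\rangle=0 .$$

*Theorem B implies Theorem A.* If $A_1\ne A_2$, they differ in some $[0,L]$. Take $U=\{\omega:\langle\omega,\psi\rangle\neq0\}$. This set is measurable, and $\mathbb P(U)=1$ because a Gaussian variable of positive variance has no atom. If $A_1=A_2$, then $\Lambda_1=\Lambda_2$, so no such $U$ exists. ∎

## 2. Earlier proofs and what is new

The proof in [1] has two stages.

1. The whole operator $\Lambda_A$ is recovered as a long-time limit of correlations. This uses a time-reversed problem, Isserlis' formula, exponential decay of local energy following [2], and a diagonal subsequence argument.
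2. The deterministic theorem that $\Lambda_A$ determines $A$ is deduced from the controllability and invertibility results of Sondhi and Gopinath [9].

The authors also point out a second route: integrate the data in time and apply the methods of Romanov and Hasanov [7] for regular inputs.

The first stage can be shortened by general principles. One can deconvolve using Titchmarsh's theorem, or observe that a nondegenerate Gaussian vector almost surely avoids a given closed hyperplane. I claim no novelty for either observation. Single random measurements are also the subject of the recent preprint [10], of which I have seen only excerpts.

These shortcuts still leave the second stage, which is a form of the Borg–Marchenko theorem. Its local version is due to Simon [8] (see also [5]), and the shortest proof I know is Bennewitz's [4]. Using that proof here would require a passage from waves to Weyl functions, high-energy asymptotics, and the Phragmén–Lindelöf principle.

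**What is new** is that one elimination, in §4, replaces both stages. It never recovers $\Lambda_A$, and it uses no correlations, energy decay, controllability, spectral theory or complex analysis. The deterministic uniqueness theorem follows from it. Its only inputs are three classical facts about the direct problem, all proved in §3.

The kernel $\gamma$ in §4 is the time-domain counterpart of the cross product of fundamental solutions in Bennewitz's proof, and I owe that idea to [4]. Here evenness and supports replace the function theory, and two static solutions show that $\gamma\neq0$. Reading off an integral of the coefficient from a static state is in the spirit of [9].

## 3. Three classical facts

Every convolution is in the variable $t$. The first lemma lets us work with smooth solutions.

**Lemma 1 (smoothing in time).** *Let $u\in\mathcal D'(\mathbb R^2)$ have wave front set in $\Sigma$, and let $\rho\in C_c^\infty(\mathbb R)$. Then $v=\rho*u$ is smooth, and*
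$$v(0,\cdot)=\rho*(u|_{x=0}),\qquad v_x(0,\cdot)=\rho*(u_x|_{x=0}).$$

*Proof.* The claims are local, so after multiplying by a cutoff we may assume that $u$ has compact support. Then $\hat u$ has polynomial growth and decays rapidly in the cone $|\xi_t|\le|\xi_x|/2$. Outside this cone, $\hat\rho(\xi_t)$ decays rapidly in $|\xi|$. Hence $\hat v=\hat\rho(\xi_t)\hat u$ decays rapidly, and $v$ is smooth.

On the Fourier side the trace is $\hat u\mapsto(2\pi)^{-1}\int\hat u\,d\xi_x$, which commutes with multiplication by $\hat\rho(\xi_t)$. The same applies to $u_x$. ∎

In the next two lemmas $A$ is a profile, and a *smooth solution* is a function $v\in C^\infty([0,\infty)\times\mathbb R)$ with $\square_Av=0$.

**Lemma 2 (finite speed).** *If a smooth solution $v$ vanishes for $t\le0$, and $v_x(0,t)=0$ for $t\le t_0$, then $v(a,T)=0$ whenever $a>0$ and $T\le t_0+a$.*

*Proof.* We may assume $T>0$. The densities $E=\frac12A(v_t^2+v_x^2)$ and $J=Av_tv_x$ satisfy $E_t=J_x$ and $|J|\le E$. For $0\le t<T$, consider the integral of $E$ over
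$$\{x\ge0:\ |x-a|\le T-t\}.$$
An endpoint moving inward at unit speed contributes $\pm J-E\le0$ to its derivative. The left endpoint rests at $x=0$ only while $t\le T-a\le t_0$, and then $J(0,t)=0$. So the integral is nonincreasing. It is nonnegative and starts at zero, so it stays zero. Thus $v_t(a,t)=0$ for $t<T$, and $v(a,T)=0$. ∎

**Lemma 3 (d'Alembert's formula).** *For each $a>0$ there are a finite signed measure $C$ and an integrable function $S$, both even and supported in $[-a,a]$, such that every smooth solution satisfies*
$$v(a,\cdot)=C*v(0,\cdot)+S*v_x(0,\cdot).\tag{1}$$
*Their total masses are*
$$C(\mathbb R)=1,\qquad\int_{\mathbb R}S\,dt=\int_0^a\frac{dx}{A(x)}.\tag{2}$$

*Proof.* Put $h=v(0,\cdot)$ and $g=v_x(0,\cdot)$. The function $w=\sqrt A\,v$ has the same Cauchy data at $x=0$, and it solves $w_{xx}-w_{tt}=qw$ with $q=(\sqrt A)''/\sqrt A$. Let
$$d_x=\tfrac12(\delta_x+\delta_{-x}),\qquad e_x=\tfrac12\mathbf 1_{[-x,x]}.$$
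The usual d'Alembert formula, with $x$ as the evolution variable, reads
$$w(x,\cdot)=d_x*h+e_x*g+\int_0^xq(y)\,e_{x-y}*w(y,\cdot)\,dy .$$
Substituting it into itself repeatedly gives
$$w(a,\cdot)=\sum_{n=0}^{N-1}(c_n*h+s_n*g)+r_N .$$
Here $c_0=d_a$ and $s_0=e_a$. For $n\ge1$,
$$c_n=\int_{0<y_1<\dots<y_n<a}q(y_1)\cdots q(y_n)\;e_{a-y_n}*\cdots*e_{y_2-y_1}*d_{y_1}\,dy ,$$
and $s_n$ and $r_n$ are the same integral with $d_{y_1}$ replaced by $e_{y_1}$ and by $w(y_1,\cdot)$, respectively.

Each $c_n$ and $s_n$ is even, because its factors are. It is supported in $[-a,a]$, because the subscripts of its factors add up to $a$. Put $M=a\int_0^a|q|$. Since $d_y$ has total variation $1$ and $\|e_y\|_{L^1}=y\le a$, we have
$$\|c_n\|_{TV}\le\frac{M^n}{n!},\qquad\|s_n\|_{L^1}\le\frac{aM^n}{n!},\qquad|r_n(t)|\le\frac{M^n}{n!}\max_{[0,a]\times[t-a,t+a]}|w| .$$
Letting $N\to\infty$ proves (1) with $C=A(a)^{-1/2}\sum c_n$ and $S=A(a)^{-1/2}\sum s_n$.

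Applying (1) to the static solutions $v=1$ and $v=\int_0^xdy/A(y)$ gives (2). ∎

## 4. Proof of Theorem B

**Choice of $\psi$.** Since $A_1\not\equiv A_2$ on $[0,L]$, there is $a\in(0,L]$ with $\int_0^aA_1^{-1}\neq\int_0^aA_2^{-1}$. Let $C_\nu,S_\nu$ be the kernels of Lemma 3 for $A_\nu$ and this $a$. Set
$$\gamma=C_2*S_1-C_1*S_2 .$$
This is an even, integrable, compactly supported function. By evenness and (2),
$$2\int_{-\infty}^0\gamma\,dt=\int_{\mathbb R}\gamma\,dt=\int_0^a\Big(\frac1{A_1}-\frac1{A_2}\Big)dx\neq0 .$$
So $\gamma$ does not vanish almost everywhere on $(-\infty,0)$, and we can choose $\rho\in C_c^\infty(0,\infty)$ with $(\gamma*\rho)(0)\ne0$. Define
$$\psi(t)=\chi(t)\,(\gamma*\rho)(t_0-t).$$
Then $\psi\in C_c^\infty(\mathbb R)$. The second factor is nonzero near $t_0$, and $t_0\in\operatorname{supp}\chi$, so $\psi\not\equiv0$.

**Elimination.** Let $f=\chi\omega$, and suppose that $\Lambda_1f=\Lambda_2f$ on $(-\infty,t_0+2L)$. Let $u_\nu$ be a wave for $A_\nu$ with input $f$. By Lemma 1, $v_\nu=\rho*u_\nu$ is a smooth solution with Cauchy data
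$$h_\nu=\rho*\Lambda_\nu f,\qquad g=\rho*f .$$
Because $\rho$ is supported in $(0,\infty)$, we have $v_\nu=0$ for $t\le0$, $g=0$ for $t\le t_0$, and $h_1=h_2$ for $t\le t_0+2a$.

By Lemma 2, $v_\nu(a,t)=0$ for $t\le t_0+a$. For these $t$ we also have $C_2*h_2=C_2*h_1$, since $C_2$ is supported in $[-a,a]$. So (1) gives
$$\begin{aligned}C_1*h_1+S_1*g&=0,\\ C_2*h_1+S_2*g&=0\end{aligned}\qquad\text{on }(-\infty,t_0+a].$$
Convolve the first equation with $C_2$ and the second with $C_1$. Both measures are supported in $[-a,a]$, so the resulting equations hold on $(-\infty,t_0]$. When we subtract them, $h_1$ cancels:
$$\gamma*g=0\qquad\text{on }(-\infty,t_0].\tag{3}$$
In particular,
$$\langle\omega,\psi\rangle=(\gamma*\rho*f)(t_0)=(\gamma*g)(t_0)=0 .\qquad∎$$

This completes the proof of Theorems A and B.

## 5. Complements

### The map $\Lambda_A$ is well defined

For uniqueness, let $u$ be the difference of two waves with the same input. For every $\rho\in C_c^\infty(0,\infty)$, Lemmas 1 and 2 (with $t_0$ arbitrary) give $\rho*u=0$ on $x\geq0$. Letting $\rho\to\delta_0$ shows that $u=0$ for $x>0$ and that $u|_{x=0}=0$.

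Existence follows by reflection from the standard Cauchy problem on the whole line. That result says that, for smooth $B>0$, the operator $\square_B$ is a bijection on the distributions on $\mathbb R^2$ supported in $\{t\ge0\}$; see, for example, [3, §4]. Take $B(x)=A(|x|)$, which is smooth, and solve
$$\square_Bw=(A'/A)(|x|)\,f(t-|x|)$$
in this class. The right side vanishes near $x=0$, is even in $x$, and has wave front set in $\Sigma$. Hence $w$ is even in $x$, by uniqueness. Also $WF(w)\subset\Sigma$, because $\square_B$ is elliptic off $\Sigma$ [6, Theorem 8.3.1]. It follows that $w_x|_{x=0}=0$. If $F$ is the primitive of $f$ vanishing for $t<0$, then $u=w-F(t-x)$ is a wave with input $f$.

### The time $2L$ is optimal

Suppose that $A_1=A_2$ on $[0,L]$, and define $v_\nu=\rho*u_\nu$ with any $\rho\in C_c^\infty(0,\infty)$. In the region $x+t\le t_0+2L$, Lemma 2 gives $v_2=0$ wherever $x\geq L$. So $v_1-v_2$ solves $\square_{A_1}(v_1-v_2)=0$ in that region, with zero Neumann data.

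The energy argument of Lemma 2, on the intervals $[0,T-t]$, gives $v_1(0,T)=v_2(0,T)$ for $T\le t_0+2L$. Letting $\rho\to\delta_0$, we find that the two measurements agree on $(-\infty,t_0+2L)$ for every $\omega$. Applying this with any $L'<L$ in place of $L$ shows that the interval in Theorem B cannot be shortened.

### One event works for all pairs of profiles

With one more classical theorem, the same elimination handles every nonzero input. For regular inputs, compare [7] and the discussion in [1].

**Corollary.** *Let $f\neq0$ be a distribution supported in $(0,\infty)$, and put $t_0=\min\operatorname{supp}f$. If two profiles satisfy $\Lambda_1f=\Lambda_2f$ on $(-\infty,t_0+2L)$, then $A_1=A_2$ on $[0,L]$. In particular, $A\mapsto\Lambda_A(\chi\omega)$ is injective on the set of all profiles whenever $\chi\omega\ne0$, which holds almost surely.*

*Proof.* Suppose that the profiles differ in $[0,L]$, and choose $\gamma$ and $\rho$ as in §4. The smooth function $k=\gamma*\rho$ has $k(0)\neq0$, so $\min\operatorname{supp}k<0$. The derivation of (3) applies unchanged and gives $k*f=0$ on $(-\infty,t_0]$. We may cut off $f$ far to the right without affecting this.

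Titchmarsh's theorem [6, Theorem 4.3.3] states that nonzero compactly supported distributions satisfy
$$\min\operatorname{supp}(k*f)=\min\operatorname{supp}k+\min\operatorname{supp}f .$$
The right side is less than $t_0$, a contradiction.

Finally, fix a test function $\varphi$ with $\chi\varphi\not\equiv0$. Then $\langle\chi\omega,\varphi\rangle$ is Gaussian with positive variance, so $\chi\omega\neq0$ almost surely. ∎
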